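# The decidability frontier of full execution-time opacity in parametric timed automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** A timed automaton is fully execution-time opaque if the duration of a run never reveals whether a private location was visited. For parametric timed automata (PTAs), one asks whether some parameter valuation achieves this. André, Arcile and Lefaucheux showed that, with one clock and integer-valued parameters, the question is decidable for one parameter and undecidable for sufficiently many. We show that two integer-valued parameters suffice for undecidability, and so does a single rational-valued one. With one integer-valued parameter, we prove decidability and effective synthesis for two parametric clocks and any number of other clocks, and undecidability for three parametric clocks. This settles the problem for every number of clocks and parameters.

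## 1 Introduction

The time taken by a program can reveal which of its branches was executed. *Opacity* expresses the absence of such leaks. For timed automata [AD94], it is undecidable when the attacker sees some of the actions with their timestamps [Cas09].

In *execution-time opacity* (ET-opacity) [ALMS22, ALLMS23], the attacker sees only the total duration of a run. A system is *fully ET-opaque* when the runs that visit a private location have the same set of durations as the runs that avoid it. If some delays are parameters [AHV93], a designer would like to tune them to obtain this property. The *full ET-opacity emptiness* problem (FOE) asks whether the set of suitable valuations is empty.

André, Arcile and Lefaucheux [AAL24] studied FOE for one clock and integer-valued parameters. They proved it decidable for one parameter and undecidable for a sufficiently large number. They left open the intermediate numbers of parameters, the cases of two and three clocks with one parameter, rational-valued parameters, and the weak variant WOE.

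### 1.1 Contributions

A clock is *parametric* if it is compared with a parameter. A $(pc,npc,M)$-PTA has at most $pc$ parametric clocks, $npc$ other clocks and $M$ parameters. The symbol $*$ stands for any number.

1. **FOE is undecidable for one clock and one rational-valued parameter** (Theorem 3). The same holds for a real-valued parameter.
2. **FOE is undecidable for one clock and two integer-valued parameters** (Corollary 1).
3. **FOE is decidable for $(2,*,1)$-PTAs with an integer-valued parameter**, and exact synthesis is effective (Theorem 4).

A known encoding of counter machines handles three clocks (Proposition 3). Together, these results give a complete classification.

**Theorem 1.** *Let $pc\ge1$, $npc\ge0$ and $M\ge1$.*

- *With integer-valued parameters, over dense or discrete time, FOE is decidable for $(pc,npc,M)$-PTAs if and only if $M=1$ and $pc\le2$.*
- *With rational- or real-valued parameters, over dense time, FOE is undecidable for $(pc,npc,M)$-PTAs.*

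*The same statements hold for WOE.*

The main construction stores a solution of a Diophantine system in one rational number $n+1/(2K)$. The unknowns are encoded by the residues of $K$ modulo several integers close to $n$. Delays of length 1 and delays of length $n+1/(2K)$ drift against each other like the two scales of a vernier. This drift singles out execution times at which the residues can be compared.

### 1.2 Related works

The results of [AAL24] on FOE come from Lefaucheux's study of parametric semi-linear sets [Lef], whose undecidability proof also starts from Hilbert's tenth problem. FOE was earlier shown undecidable for $(4,0,2)$-PTAs [ALMS22]. Without parameters, full ET-opacity is coNEXPTIME-complete [DL26].

Reachability emptiness is decidable for one clock and any number of rational parameters [ALM20]. With one rational parameter it is undecidable for $(1,3,1)$-PTAs [Mil00]. With integer parameters it is undecidable for $(3,0,1)$-PTAs [BBLS15] and, by a recent preprint of Tan and Wang, for $(2,0,2)$-PTAs [TW26]. Tan and Wang store a tuple in the residues of one number, as we do; this coding goes back to Gödel. Their two clocks compute with the residues during a run, which a single clock cannot do. A reduction from many parameters to two is also known for counting in parametric Presburger arithmetic [BGNW19].

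Reachability emptiness is decidable for $(2,*,1)$-PTAs over discrete time [BO17, GH21]. We borrow from these works the passage from two clocks to a bounded counter. In addition, we must describe the whole set of durations.

Section 2 fixes notation. Section 3 introduces test systems and compiles them into PTAs. Section 4 proves undecidability for one clock. Section 5 treats one integer-valued parameter, and Section 6 concludes. Results that are only sketched in the text are proved in full in Appendix A.

## 2 Preliminaries

We write $\langle g_1,\dots,g_r\rangle$ for the set of linear combinations of $g_1,\dots,g_r$ with coefficients in $\mathbb N$. Sums of sets are taken elementwise. The *least residue* of an integer modulo $m$ is its representative in $(-m/2,m/2]$.

### 2.1 Parametric timed automata

We use the model of [AAL24]. A PTA has finitely many clocks, parameters and locations, including an initial location $\ell_0$, a private location $\ell_{priv}$ and a final location $\ell_f$. Each location has an invariant. Each edge has a guard and a set of clocks to reset. Guards and invariants are conjunctions of constraints $x\bowtie\sum_i\alpha_ip_i+\beta$, with integer coefficients and ${\bowtie}\in\{<,\le,=,\ge,>\}$.

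A valuation gives each parameter a value in $\mathbb N$, $\mathbb Q_{\ge0}$ or $\mathbb R_{\ge0}$, depending on the setting. Runs start in $\ell_0$ with all clocks at 0 and alternate delays and edges. Delays are non-negative reals (*dense time*, the default) or natural numbers (*discrete time*).

### 2.2 Execution-time opacity problems

Fix a valuation, and consider runs up to their first arrival in $\ell_f$. Let $\mathit{Priv}$ be the set of durations of those that visit $\ell_{priv}$, and $\mathit{Pub}$ the set of durations of the others. The automaton is:

- *fully ET-opaque* if $\mathit{Priv}=\mathit{Pub}$;
- *weakly ET-opaque* if $\mathit{Priv}\subseteq\mathit{Pub}$;
- *∃-ET-opaque* if $\mathit{Priv}\cap\mathit{Pub}\ne\emptyset$.

> **FOE (resp. WOE, ∃OE)**
> INPUT: A PTA.
> PROBLEM: Is the set of valuations that make it fully (resp. weakly, ∃-) ET-opaque empty?

The *synthesis* problems ask for these sets of valuations.

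### 2.3 Arithmetic

By the negative solution of Hilbert's tenth problem [Mat93], it is undecidable whether a finite system of equations of the forms
$$X=1,\qquad X+Y=Z,\qquad Y=X^2$$
has a solution in positive integers. Products are expressed through $(X+Y)^2=X^2+Y^2+2XY$.

*One-parametric Presburger arithmetic* is the first-order logic of $(\mathbb Z,0,1,+,\le)$ extended with the function $y\mapsto py$, where the variable $p$ is never quantified. We call a relation *definable* if a formula of this logic for it can be computed.

**Theorem 2** ([BGW17]; see also [MS25]). *Given a formula whose only free variable is $p$, the set of $p\in\mathbb N$ that satisfy it is ultimately periodic and can be computed.*

## 3 Encoding modular tests with one clock and one parameter

### 3.1 Test systems

**Definition 1 (Test system).** A *test system* consists of a finite set $I$ of pairwise coprime positive integers, called *indices*, with $1\in I$; a finite list of *tests*; and positive integers $R,L,D,n_0$.

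A test has a *pivot* $i\in I$. For each $j\in I$ it also has a finite, possibly empty, family of *accepting intervals* $[\alpha n+\beta,\alpha'n+\beta']$, where $\alpha,\alpha'\in\mathbb Q$ and $\beta,\beta'\in\mathbb Z$.

Put $\varepsilon=2^{-R-5}$, and call $n$ *admissible* if $D\mid n$ and $n\ge n_0$. We require that:

- $R$ is at least $|I|+1$ times the number of tests;
- $L\ge100i$ for every pivot $i$;
- $D$ is a multiple of $2^{R+1}$ and of the denominators of all $\alpha,\alpha'$, and $D\mid n_0$;
- for admissible $n$, every accepting interval is nonempty and lies in $[-\varepsilon n,\varepsilon n]$.

Several estimates below need $n$ to be large compared with the other constants of the system. Their thresholds are computable from those constants, and we always take $n_0$ above them.

**Definition 2 (Probes).** Let $n$ be admissible and put $m_j=n+j$. A *probe* is a pair of integers $(t,k)$ with $t$ positive and odd. For a test with pivot $i$, the *reading* $\Delta_j$ of the probe is the least residue of $km_i$ modulo $m_j$. Its *slack* is $\sigma_j=\lfloor8tj/n\rfloor$.

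The test *weakly accepts* the probe if, for some $j$, the interval $[\Delta_j-\sigma_j,\Delta_j+\sigma_j]$ meets an accepting interval of $j$. It *strongly accepts* the probe if, for some $j$, this interval is contained in an accepting interval of $j$.

**Definition 3 (Solutions).** Let $n$ be admissible and $K$ real. The pair $(n,K)$ is a *weak solution* if every test, with pivot $i$, weakly accepts all probes such that
$$t\le0.9\,n/L,\qquad |k-tKm_1/m_i|\le2.\tag{W}$$
It is a *strong solution* if $K\ge n^2$ is an integer and every test, with pivot $i$, strongly accepts all probes such that
$$t\le1.1\,n/L,\qquad |k-tKm_1/m_i|\le5.\tag{S}$$

### 3.2 From test systems to PTAs

Let $p$ be the parameter, and put $q=Dp$ and $\mu_j=q+j$. Give each test $|I|+1$ *positions* from $\{2^{-2},\dots,2^{-R-1}\}$, using no position twice.

For a position $\gamma$ of a test with pivot $i$, define
$$U_\gamma=\gamma q+[-\tfrac14,\tfrac14]+\langle\mu_i\rangle,\qquad V_{\gamma,j}=\gamma q+\widetilde J_j+\langle\mu_j\rangle .$$
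Here $\widetilde J_j$ is the union of the intervals $[\alpha q+\beta-\frac12,\ \alpha'q+\beta'+\frac12]$, one for each accepting interval of $j$ in that test. Define also five *filters*:
$$
\begin{aligned}
F_0&=\tfrac{n_0}{D}+\big(0,\tfrac1{100D}\big)+\langle1\rangle,\\
F_1&=-3q+[-\tfrac14,\tfrac12]+\langle1\rangle, &
F_3&=[-\tfrac12,0)+\langle\mu_1,\mu_1+1,\dots,\mu_1+L\rangle,\\
F_2&=3q+[-\tfrac12,\tfrac14]+\langle1\rangle, &
F_4&=(0,\tfrac12]+\langle\mu_1,\mu_1-1,\dots,\mu_1-L\rangle .
\end{aligned}
$$
Let $U$ be the union of the $U_\gamma$. Let $V$ be the union of $F_1,\dots,F_4$ and all the $V_{\gamma,j}$. We build a PTA $\mathcal A$ with one clock $x$ such that, whenever $p\in F_0$,
$$\mathit{Pub}=F_0\cup(4q+1+V),\qquad \mathit{Priv}=\mathit{Pub}\cup\{p\}\cup(4q+1+U).$$

Both sets are finite unions of sets $J+\langle g_1,\dots,g_r\rangle$ with $J$ an interval. Each such set is produced by one branch: an edge with guard $x\in J$, then self-loops with guards $x=g_1,\dots,x=g_r$, then an edge to $\ell_f$ with guard $x=0$. Every edge resets $x$. The branches for $\mathit{Pub}$ start in $\ell_0$. Those for $\mathit{Priv}$ start in $\ell_{priv}$, which is entered from $\ell_0$ at time 0.

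In every branch other than those for $F_0$ and $\{p\}$, we insert a first edge with guard $x=p+1$ and subtract $p+1$ from $J$. These branches therefore last longer than $p$, for every $p\ge0$. When $p\in F_0$, all their bounds are non-negative, so they produce exactly the sets stated.

To obtain integer coefficients, multiply all bounds by a common denominator. This rescales time and does not affect opacity, so we ignore it below.

**Proposition 1.** *The PTA $\mathcal A$ has the following properties.*

*(a) If it is weakly ET-opaque for some real $p\ge0$, then the test system has a weak solution.*

*(b) If the test system has a strong solution, then $\mathcal A$ is fully ET-opaque for some rational $p\ge0$.*

*Sketch of proof.* The filter $F_0$ forces $q=n+1/(2K)$ with $n$ admissible and $K>50$. The other filters cover all of $U$ except points near $tK\mu_1$, for odd $t$ up to about $n/L$. These points correspond to probes, and the sets $V_{\gamma,j}$ cover them when a test accepts. A point may also be covered by accident, by a set belonging to another position. As the positions are distinct powers of two, this cannot happen at all positions of a test at once. See Appendix A.1. ∎

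## 4 Undecidability of FOE for 1-clock PTAs

Fix a system $\mathcal E$ of equations as in Section 2.3. We translate it into a test system.

### 4.1 Hidden values

Let $n$ be admissible, and write $K=K_0+\kappa$ with $K_0$ an integer. The *hidden value* $z_j$ is the least residue of $K_0m_1$ modulo $m_j$. In particular $z_1=0$.

For a pivot $i$, write $k=t(K_0m_1-z_i)/m_i+a$ with $a\in\mathbb Z$, and denote the probe $(t,k)$ by $[t;a]$. Then
$$k-\frac{tKm_1}{m_i}=a-\frac{t(z_i+\kappa m_1)}{m_i},\tag{1}$$
$$\Delta_j\equiv t(z_j-z_i)-(j-i)a\pmod{m_j}.\tag{2}$$

Probes with $a=0$ will compare differences of hidden values. Other probes have $a$ roughly proportional to $z_i$ and will yield a quadratic relation.

### 4.2 Registers

The indices are 1, 2 and some odd primes. Certain of these primes are *registers*. Each register $i$ has four further odd primes of its own, written $i^-,i^+,i^=,i^*$, with $i^-<i<i^+$. The index 1 likewise has two odd primes $1^-,1^+$. All indices mentioned so far are *near*. The remaining ones are *far*, and each far index is assigned to a register.

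We take $L$ at least $100/\varepsilon$ and at least 100 times every near index, and put
$$H=2L,\qquad G=30H,\qquad \zeta=\varepsilon/G.$$
Each register $i$ is meant to hold a positive integer $v_i$. The *intended* hidden values are
$$z_2=0,\quad z_{1^\pm}=1,\quad z_i=z_{i^=}=Gv_i,\quad z_{i^\pm}=z_i+1,\quad z_{i^*}=z_i-v_i,$$
and $z_j=z_r$ when the far index $j$ is assigned to the register $r$.

**Linear equations.** We use three kinds of constraints on registers:

- (L1) $v_i=1$, $v_r=v_i$, or $v_r\le v_i$;
- (L2) $v_r=\lambda v_i$, for a rational $0<\lambda<1$;
- (L3) $2v_r=v_i+v_j$, used only where earlier constraints imply $2v_j\le v_i$.

With auxiliary registers, (L1) and (L2) give multiplication by any positive integer constant. To express $X+Y=Z$, first require $X,Y\le Z$. Use (L3) to form the midpoint $2Z+X$ of $4Z$ and $2X$. Use it again to form the midpoint $2Z+X+Y$ of $2(2Z+X)$ and $2Y$. Finally require that this last value is $3Z$.

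We can therefore set a register equal to any combination of registers and 1 with positive integer coefficients. The number of auxiliary registers and constraints is bounded independently of the coefficients. We give each unknown of $\mathcal E$ a register and impose the linear equations of $\mathcal E$ in this way.

**Square gadgets.** For each equation $Y=X^2$ and each sign $s\in\{1,-1\}$, take a new register $i$ and new far primes $j,j'$ with $j>L$ and $g=j'-j>2H$. Put $h=g-2sH$, which is positive. Choose a constant $c>j'+2H$ with $c\equiv H-j\pmod{2H}$, and put $u_0=2HX+c$. Impose the linear equation
$$v_i=4H^2Y+2H(2c-h)X+c(c-h)=u_0(u_0-h)+4H^2(Y-X^2).\tag{3}$$
Assign $j$ and $j'$ to registers constrained to hold, respectively,
$$v_i+(j-i)(u_0-h)\qquad\text{and}\qquad v_i+(j'-i)u_0 .\tag{4}$$

### 4.3 The tests

Let $C$ be an upper bound on $G$, on all indices and on all denominators used in (L2). Put $\delta=\zeta/(256HC)$.

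Each test is written as a disjunction of conditions on single readings. *Every condition on $\Delta_j$ implicitly includes $|\Delta_j|\le\varepsilon n$*, so it describes one or two accepting intervals. The pivot is 1 for Anchor and $i$ for the other tests.

- **Anchor:** $|\Delta_2|\le5$.
- **Succ$(i,j)$:** $\Delta_j\in[-0.1n/L,\ 1.2n/L]\setminus\{0\}$.
- **Diff$(i,j,J)$:** $\Delta_{i^-}\ne1$, or $\Delta_{i^+}\ne1$, or $\Delta_j\in J$.
- **Size$(i)$:** $\Delta_{i^-}<n/H$, or $\Delta_{i^+}>n/H$, or $|\Delta_1|\le\delta n$.
- **Ratio$(i,j,r,\lambda)$** is a pair of tests. Both accept if $\Delta_{i^=}\ne0$ or $-\Delta_{i^*}>\zeta n$.
  - The first also accepts if $-\Delta_j>\zeta n/4$ or $-\Delta_r\le\lambda\zeta n/4$.
  - The second also accepts if $-\Delta_j\le\zeta n/4$ or $-\Delta_r>\lambda\zeta n/4$.
- **Square$(i,j,j',s)$:** $\Delta_{i^-}<n/H$, or $\Delta_{i^+}>n/H$, or $s\Delta_j\le10(j-i)$, or $s\Delta_{j'}\ge-10(j'-i)$.

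Diff is meant to express $z_j-z_i\in J$, and Ratio to express $z_i-z_r=\lambda(z_i-z_j)$. The system contains:

1. Anchor, and Succ$(i,i^\pm)$ for $i=1$ and for every register $i$.
2. Size$(i)$ and Ratio$(i,1,i^*,1/G)$ for every register $i$.
3. Ratio$(i,1,r,1-\lambda)$ for each constraint (L2), and Ratio$(i,j,r,\frac12)$ for each constraint (L3).
4. The Square test of each gadget.
5. Diff tests with pivot 1, for $0\le z_j\le\delta n$ (every $j\neq1$) and $z_i\ge G$ (every register $i$).
6. Diff tests for the following relations: $z_{i^=}=z_i$ and $z_{i^*}\le z_i$ for every register; $z_r\le z_i$ for each Ratio$(i,j,r,\lambda)$; $z_j=z_r$ for each far $j$ assigned to $r$; and the constraints (L1), multiplied by $G$. Their pivots are 1 or registers.

The choice of constants is not circular. The numbers of indices and tests are bounded in terms of $\mathcal E$ alone, which fixes $R$ and $\varepsilon$. We then choose, in order, the near indices, $L$, the far indices, the gadget constants, $\delta$, a suitable $D$ divisible by $2H$, and $n_0$.

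**Proposition 2.** *If $\mathcal E$ has a solution, then this test system has a strong solution. If the test system has a weak solution, then $\mathcal E$ has a solution.*

*Sketch of proof.* The Chinese remainder theorem realizes the intended hidden values, and these pass all tests. Conversely, Anchor, Succ and Diff force the basic shape of the hidden values. Size bounds the registers by a small multiple of $\sqrt n$, which makes Ratio exact. Square says that a certain open interval misses an arithmetic progression of step $2H$. That interval is longer than $2H$ exactly when $s(Y-X^2)<0$. See Appendix A.2. ∎

### 4.4 Undecidability results

**Theorem 3.** *FOE and WOE are undecidable for $(1,0,1)$-PTAs with a rational-valued parameter, and also with a real-valued parameter. This holds even if there are no invariants, every edge resets the clock, and all simple cycles are self-loops.*

*Proof.* By Propositions 1 and 2, a solution of $\mathcal E$ yields a rational valuation with full ET-opacity. Conversely, a real valuation with weak ET-opacity yields a solution of $\mathcal E$. ∎

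**Corollary 1.** *FOE and WOE are undecidable for $(1,0,2)$-PTAs with integer-valued parameters, over dense or discrete time.*

*Proof.* Replace each bound $\alpha p+\beta$ of $\mathcal A$ by $2\alpha p_1+2\beta(p_2+1)$. This gives the automaton for $p=p_1/(p_2+1)$, with time scaled by $2(p_2+1)$. The dense-time case follows.

All bounds are now even, so each duration set is a union of points $2e$ and intervals $(2e,2e+2)$ with $e\in\mathbb N$. It is thus determined by its integer points. Each branch has at most one guard that is not an equality, so a run of integer duration has only integer delays. Hence opacity is the same over discrete time. ∎

## 5 Decidability and undecidability of FOE for one integer-valued parameter

### 5.1 Two parametric clocks

A *bounded counter automaton* has a finite set $Q$ of states and a counter $c$ confined to $\{0,\dots,p\}$. An edge either adds $-1$, $0$ or $1$ to the counter, or tests $c=0$ or $c=p$. Each edge has a weight in $\mathbb Z^2$, and weights add up along runs.

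**Lemma 1.** *For given states $s_0,s_f$, the relation "some run from $(s_0,0)$ to the state $s_f$ has weight $w$" is definable.*

*Sketch of proof.* Split a run into a short skeleton and simple cycles. The cycles can be moved and reshaped until almost all of them are short or come close to $0$ or $p$. Summing any number $k$ of such cycles needs no product other than $kp$. See Appendix A.3. ∎

**Theorem 4.** *Consider a $(2,*,1)$-PTA with an integer-valued parameter, over dense or discrete time. The sets of valuations that make it fully, weakly or ∃-ET-opaque are ultimately periodic and computable. In particular FOE, WOE and ∃OE are decidable.*

*Sketch of proof.* A bounded counter automaton simulates the two parametric clocks, with weights recording elapsed time. By Lemma 1 the duration sets are definable, so Theorem 2 applies. See Appendix A.4. ∎

### 5.2 Three parametric clocks

The following proof adapts the counter encoding of [BBLS15].

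**Proposition 3.** *FOE and WOE are undecidable for $(3,0,1)$-PTAs with an integer-valued parameter, over dense or discrete time.*

*Proof.* It is undecidable whether the counters of a deterministic two-counter machine stay bounded. Indeed, a machine with an added step counter is bounded exactly when it halts, and two counters can simulate three [Min67]. Let the halting instruction loop without changing the counters.

Use clocks $x_0,x_1,x_2$, and simulate one instruction per round of length $p$, under the invariant $x_0\le p$. A round starts with $x_0=0$ and $x_r=c_r+1$ for $r=1,2$, where $c_r$ is the value of counter $r$. The first round is reached by waiting exactly one time unit and resetting $x_0$.

At the start of a round, require $x_1,x_2\le p-1$, and perform any zero test by comparing $x_r$ with 1. To add $e_r\in\{-1,0,1\}$ to $c_r$, reset $x_r$ once, when it equals $p-e_r$. After both resets, the round ends by resetting $x_0$ at $x_0=p$. Then $x_r=c_r+e_r+1$.

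Let public runs follow this simulation and leave for $\ell_f$ at any moment. Let private runs have every duration. Full and weak ET-opacity both hold exactly when the simulation can last forever. This happens exactly when the counters never exceed $p-2$. ∎

Theorem 1 follows from Theorems 3 and 4, Corollary 1 and Proposition 3.

## 6 Conclusion and perspectives

The table summarizes the results for FOE and WOE. They settle all the FOE cases left open in [AAL24].

| Parameters | $(pc,npc,M)$ | Emptiness | Reference |
|---|---|---|---|
| integer | $(2,*,1)$ | decidable, with synthesis | Theorem 4 |
| integer | $(1,0,2)$ | undecidable | Corollary 1 |
| integer | $(3,0,1)$ | undecidable | Proposition 3 |
| rational or real | $(1,0,1)$ | undecidable | Theorem 3 |

Theorem 4 also settles the cases of ∃-ET-opacity with one integer parameter that were left open there. We have not determined the complexity of the decidable cases. Our results also do not cover ∃OE for $(1,*,*)$-PTAs over dense time.

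## A Proof of results

### A.1 Proof of Proposition 1

The duration $p$ is always private, and it is public exactly when $p\in F_0$. That condition means $q=n+\theta$ with $n$ admissible and $0<\theta<1/100$. Assume this from now on, and put $K=1/(2\theta)$.

**Lemma 2.** *Let $\gamma$ be a position of a test with pivot $i$. Let $(t,k)$ be a probe with $t\le1.1n/L$, $k\ge2$ and $k\theta\le0.6t$. Let $d=\gamma q+k\mu_i+\eta$ with $|\eta|\le\frac14$.*

*If $d\in\bigcup_jV_{\gamma,j}$, then the test weakly accepts the probe. If the test strongly accepts the probe, then $d\in\bigcup_jV_{\gamma,j}$.*

*Proof.* Let $h$ be an integer such that $km_i-hm_j$ or $k\mu_i-h\mu_j$ has absolute value at most $n$. Then $h\ge0$ and $|k-h|\le1+k|j-i|/n$. As $ti/n\le0.011$, the two quantities differ by
$$|k-h|\,\theta\le0.02+tj/n .$$
Replacing $n$ by $q$ moves an endpoint of an accepting interval by at most $0.01$. Together with $\eta$, the total error is less than $0.3+tj/n<\sigma_j+\frac12$. Both claims follow, because readings and endpoints are integers and $\widetilde J_j$ widens each interval by $\frac12$ on both sides. ∎

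**Proof of (a).** Fix a test with pivot $i$ and a probe satisfying (W). Since $K>50$, the probe satisfies the hypotheses of Lemma 2.

Put $\omega=\mu_1/m_1=1+\theta/m_1$. For each position $\gamma$ of the test, let
$$N_\gamma=\gamma n+km_i\in\mathbb N,\qquad d_\gamma=\omega N_\gamma .$$

*The point $d_\gamma$ lies in $U_\gamma$.* Indeed,
$$|d_\gamma-\gamma q-k\mu_i|=\theta\,|k(i-1)-\gamma|/m_1\le ti/n\le\tfrac14 .$$

*The point $d_\gamma$ avoids the filters.* By (W), $|N_\gamma-tKm_1|<3m_1$. Hence $d_\gamma=N_\gamma+N_\gamma\theta/m_1$ is at distance less than $3\theta$ from $N_\gamma+t/2$. As $t$ is odd, $d_\gamma\notin F_1\cup F_2$. For the same reason $4q+1+d_\gamma\notin F_0$.

Suppose $d_\gamma\in F_3\cup F_4$. Then $d_\gamma=h\mu_1\pm(r-\eta)$ for some integers $h\ge0$ and $0\le r\le Lh$, and some $0<\eta\le\frac12$. Both $d_\gamma$ and $\mu_1$ lie in $\omega\mathbb Z$, so $r-\eta=\omega e$ with $e$ an integer and $0\le e\le Lh$.

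The number $e\theta/m_1=(r-e)-\eta$ is non-negative, so it is at least $\frac12$. This gives $h\ge Km_1/L$, and therefore
$$d_\gamma\ge h(\mu_1-L)-1\ge0.95\,Kn^2/L .$$
But $d_\gamma\le(tK+3)\mu_1\le0.92\,Kn^2/L$, a contradiction.

*Some $d_\gamma$ is covered at its own position.* By weak ET-opacity, each $d_\gamma$ lies in some $V_{\gamma',j}$. Then $(\gamma-\gamma')q+k\mu_i$ is within $\varepsilon n+2$ of $\mu_j\mathbb Z$.

Suppose $\gamma'\ne\gamma$ for all $|I|+1$ positions of the test. Two of them, $\gamma_1\ne\gamma_2$, have the same $j$. Put $b=(\gamma_1-\gamma_1')-(\gamma_2-\gamma_2')$. Then $bq$ is within $3\varepsilon n$ of $\mu_j\mathbb Z$. Since $|b|\le\frac12$, this gives $|b|\le3\varepsilon<2^{-R-1}$. As $b$ is a multiple of $2^{-R-1}$, it is 0.

This is impossible, because a nonzero difference of two powers of two determines both powers. So $d_\gamma\in V_{\gamma,j}$ for some $\gamma$ and $j$, and the test weakly accepts the probe by Lemma 2. ∎

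**Proof of (b).** Let $(n,K)$ be a strong solution. Put $\theta=1/(2K)$ and $p=(n+\theta)/D$. It suffices to show $U\subseteq V$. Take
$$d=\gamma q+k\mu_i+\eta\in U_\gamma\setminus(F_1\cup\dots\cup F_4),\qquad k\in\mathbb N,\quad|\eta|\le\tfrac14 .$$

Modulo 1 we have $d\equiv(\gamma+k)\theta+\eta$. Since $d\notin F_1$, it follows that $(\gamma+k)\theta>\frac14-3\theta$, so $k>K/2-4$. Thus $y=d/\mu_1$ is at least $n^2/4$. Since also $d\notin F_2$, the point $d$ is within $3\theta$ of $\frac12+\mathbb Z$.

Put $\varphi(h)=d-h\theta$, which for integer $h$ is congruent to $d-h\mu_1$ modulo 1. Since $d\notin F_3$,
$$\varphi(h)\in[0,\tfrac12)+\mathbb Z\quad\text{for all integers }h\text{ with }\ \frac{d+1/2}{\mu_1+L}\le h\le y.\tag{5}$$
As $y\ge n^2/4$, this range contains $h_0=\lfloor y\rfloor$.

Likewise $0<(h_0+1)\mu_1-d\le L(h_0+1)-\frac12$, so $d\notin F_4$ gives $\varphi(h_0+1)\in(-\frac12,0]+\mathbb Z$. Hence $\varphi(h_0)\in[0,\theta]+\mathbb Z$. It follows that $y\theta$ is within $4\theta$ of $\frac12+\mathbb Z$. That is, $|y-tK|\le4$ for some positive odd $t$.

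The value $\varphi(h_0-K)=\varphi(h_0)+\frac12$ violates the conclusion of (5). So $h_0-K<(d+\frac12)/(\mu_1+L)$. This gives $yL\le(K+1)(\mu_1+L)+1$, and hence $t\le1.1n/L$.

Finally, $|k-tK\mu_1/\mu_i|\le4.25$ and $tK\,|\mu_1/\mu_i-m_1/m_i|\le ti/n^2$. So $(t,k)$ satisfies (S) and the hypotheses of Lemma 2. The test strongly accepts it, and therefore $d\in V$. ∎

### A.2 Proof of Proposition 2

Under (W) or (S), the slack is 0 at near indices, and it is 0 at all indices when $t=1$. At a far index $j$ it is at most $j\le2(j-i)$.

**Readings in a square gadget.** Suppose $z_i=Gv_i$, and $z_j,z_{j'}$ are $G$ times the values in (4). For a probe $[t;a]$, put $u=Ht-m_j$. Odd values of $t$ correspond exactly to $u\in u_0+2H\mathbb Z$. Define
$$f(u)=u(u_0-h)-v_i,\qquad f'(u)=(u-g)u_0-v_i,\qquad e=30v_i-a .$$
We have $Ht\equiv u\pmod{m_j}$ and $Ht\equiv u-g\pmod{m_{j'}}$. So (2) gives
$$\Delta_j\equiv(j-i)\big(30f(u)+e\big),\qquad\Delta_{j'}\equiv(j'-i)\big(30f'(u)+e\big),\tag{6}$$
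modulo $m_j$ and $m_{j'}$ respectively. Moreover,
$$tz_i/m_i=30v_i+30v_i(u+j-i)/m_i.\tag{7}$$

Assume that $|e|\le8$ and that the right sides in (6) have absolute value at most $\zeta n$. Then the last two conditions of Square are equivalent to $sf(u)\le0$ and $sf'(u)\ge0$, for both weak and strong acceptance.

Let $\xi$ and $\xi'$ be the zeros of the increasing functions $f$ and $f'$. Both conditions fail exactly when
$$s\xi<su<s\xi'.\tag{8}$$
Write $v_i=\rho\,u_0(u_0-h)$. Then $\xi=\rho u_0$ and $\xi'=g+\rho(u_0-h)$, so
$$s(\xi'-\xi)=2H+s(1-\rho)h.\tag{9}$$

#### From a solution of $\mathcal E$ to a strong solution

A solution of $\mathcal E$ gives positive integers $v_i$ that satisfy all register constraints. Take an admissible $n$ that is large compared with these values and divisible by all nonzero differences of indices.

A common divisor of $m_j$ and $m_r$, for $j\ne r$, divides $j-r$, hence $n$, hence $j$ and $r$. So the $m_j$ are pairwise coprime. By the Chinese remainder theorem, some integer $K=K_0\ge n^2$ has the intended hidden values.

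Below, $O(1)$ denotes a bound independent of $n$. By (1), a probe satisfying (S) has $|a-tz_i/m_i|\le5$, so $a=O(1)$. By (2),
$$\Delta_{i^\pm}=t-(i^\pm-i)a=t+O(1).$$
These two readings are odd and lie in $[-\varepsilon n,\varepsilon n]$.

- **Anchor** accepts because $\Delta_2=-a$ and $|a|\le5$. **Succ** accepts by the last display.
- **Diff.** If $\Delta_{i^-}=\Delta_{i^+}=1$, then $a=0$ and $t=1$. In that case $\Delta_j=z_j-z_i\in J$.
- **Ratio.** If $a\ne0$, then $\Delta_{i^=}$ is nonzero and $O(1)$, so both tests accept. If $a=0$, then $tz_i\le5m_i$ and $-\Delta_{i^*}=tz_i/G\le\varepsilon n$. So both tests accept when $tz_i>\varepsilon n$. Otherwise $-\Delta_j=t(z_i-z_j)$ and $-\Delta_r=\lambda t(z_i-z_j)$ lie in $[0,\varepsilon n]$, and again both accept.
- **Size.** If its first two conditions fail, then $t=n/H+O(1)$. Hence $\Delta_1=-30v_i(Ht-m_1)+(i-1)a=O(1)$.
- **Square.** If its first two conditions fail, then $u=O(1)$. By (7), $|e|\le8$, and the right sides in (6) are $O(1)$. Since $\rho=1$, we have $\xi=u_0$ and $\xi'=u_0+2sH$. No $u\in u_0+2H\mathbb Z$ satisfies (8), so the test accepts.

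All these acceptances are strong, so $(n,K)$ is a strong solution.

#### From a weak solution to a solution of $\mathcal E$

We use the following observation three times.

**Lemma 3.** *Let $J\subseteq[-m/5,m/5]$ and $y\in J$. If $ty\in J+m\mathbb Z$ for all positive integers $t\le T$, then $ty\in J$ for these $t$. The same holds with $t$ restricted to odd integers.*

*Proof.* By induction on $t$. If $ty\in J$, then the next multiple considered lies in $[-3m/5,3m/5]$. That interval meets $J+m\mathbb Z$ only in $J$. ∎

Let $(n,K)$ be a weak solution. Call a probe *available* if it satisfies (W).

**Step 1: Anchor.** For odd $t\le0.9n/L$, take $k$ nearest to $tK$. With pivot 1 we have $\Delta_2\equiv-k\pmod{m_2}$, so $tK$ is within 6 of $m_2\mathbb Z$.

Write $K=K_0+\kappa$ with $m_2\mid K_0$ and $|\kappa|\le6$, and define the hidden values from $K_0$. Lemma 3 gives $|t\kappa|\le6$ for all these $t$. In particular $|\kappa|\le7L/n$.

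By (1), every pivot $i$ with $0\le z_i\le\delta n$ has the following properties.

- (P1) For each odd $t\le0.9n/L$, some probe $[t;a]$ with $|a-tz_i/m_i|\le7$ is available. It satisfies $|(j-i)a|\le\delta n$ for all near $j$.
- (P2) The probe $[t;0]$ is available for each odd $t\le n/(7L)$ with $tz_i\le n$.

**Step 2: Succ and Diff.** Let $i$ be such a pivot and $j=i^\pm$. By (P1), (2) and Succ,
$$t(z_j-z_i)\in[-0.2n/L,\ 1.3n/L]+m_j\mathbb Z$$
for all odd $t\le0.9n/L$. By Lemma 3, $z_j-z_i$ is congruent to 0 or 1. The probe $[1;0]$ excludes 0, so $z_{i^\pm}=z_i+1$.

On the probe $[1;0]$, the first two conditions of Diff$(i,j,J)$ therefore fail. Hence $z_j-z_i\in J$ modulo $m_j$.

Apply this first to the pivot 1, where $z_1=0$. We obtain $0\le z_j\le\delta n$ for every index. The argument then applies to all pivots. Thus every relation in items 5 and 6 of Section 4.3 holds in $\mathbb Z$.

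**Step 3: Size.** Let $i$ be a register and put $w=z_i$, so that $w\ge30H$. Call an odd $t$ *central* if $0\le t-n/H\le w/H$. For central $t$, the probe given by (P1) has $a\ge w/(2H)$. Hence
$$\Delta_{i^-}=t+(i-i^-)a\ge n/H,\qquad\Delta_{i^+}=t-(i^+-i)a\le t-2a\le n/H .$$
So the first two conditions of Size and of Square fail on this probe.

By Size and (2), $tw$ is within $2\delta n$ of $m_1\mathbb Z$ for every central $t$. Taking differences, $2bw$ is within $4\delta n$ of $m_1\mathbb Z$ for all integers $1\le b\le w/(4H)$. Lemma 3 gives $2bw\le4\delta n$. The largest such $b$ is at least $w/(8H)$, so
$$z_i^2\le16H\delta n=\frac{\zeta n}{16C}.\tag{10}$$

**Step 4: Ratio.** Consider Ratio$(i,j,r,\lambda)$, and assume $2z_j\le z_i$. Put
$$w=z_i,\qquad x=w-z_j\in[w/2,w],\qquad y=w-z_r\in[0,w].$$
For odd $t\le\zeta n/w$, the probe $[t;0]$ is available by (P2). It has $\Delta_{i^=}=0$ and $0\le-\Delta_{i^*}\le\zeta n$. So the two tests give
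$$tx\le\zeta n/4\iff ty\le\lambda\zeta n/4 .$$

Let $t$ be the largest odd integer with $tx\le\zeta n/4$. By (10), $t\ge\zeta n/(8w)$ and $t+2\le\zeta n/w$. Using the equivalence at $t$ and at $t+2$, we get $ty<(t+2)\lambda x$ and $t\lambda x<(t+2)y$. Therefore
$$|y-\lambda x|<\frac{2w}{t}\le\frac{16w^2}{\zeta n}\le\frac1C .$$
The denominator of $\lambda$ is at most $C$, so $y=\lambda x$.

For Ratio$(i,1,i^*,1/G)$, this shows that $v_i=z_i/G$ is a positive integer. It also gives (L2), and then the constraints (L3) in the order in which they were imposed. So the linear equations of $\mathcal E$ hold, and each gadget has the values prescribed by (3) and (4).

**Step 5: Square.** Suppose a gadget has $s(Y-X^2)<0$. By (3), $s(1-\rho)>0$. By (9), the open interval in (8) is longer than $2H$. So some $u\in u_0+2H\mathbb Z$ satisfies (8).

Equation (3) gives $v_i\ge u_0>j'$. Both $\xi$ and $\xi'$ thus lie in $(0,2v_i]$, and so does $u$. The odd integer $t=(u+m_j)/H$ is therefore central. Take its probe from (P1).

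By (7) and (10), $|e|\le8$. Also $|f(u)|,|f'(u)|\le3v_i^2$, so the right sides in (6) have absolute value at most $Cz_i^2\le\zeta n$. The last two conditions of Square fail by (8), and the first two fail by Step 3. This contradicts weak acceptance.

Hence $s(Y-X^2)\ge0$ for both signs, so $Y=X^2$. The registers hold a solution of $\mathcal E$. ∎

### A.3 Proof of Lemma 1

Call a run *thin* if at most $|Q|$ of its steps start from any one counter value. Simple paths and simple cycles of the configuration graph are thin. A thin cycle remains thin when its base point is changed.

View the counter as the head of a two-way automaton on a tape with $p+1$ cells. A thin run visits each cell boundedly often. By the classical crossing-sequence construction (see, e.g., [FGM19]), thin runs are described by a regular language with one letter per cell. Parikh's theorem [Par66] then gives the following fact.

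> The tuples formed by $p$, the first and last configurations, the least and greatest counter values, and the weight of a thin run form an effectively semilinear set.

For a cycle, call *depth* and *height* its greatest distances below and above its starting value. For each state $s$, the triples (depth, height, weight) of thin test-free cycles based at $s$ thus form a semilinear set. Fix a representation of each of these sets by bases and periods. Let $B$ bound the depth and height entries of all bases and periods; these entries are non-negative.

Call a configuration $(s,c)$ *outer* if $c\le B$ or $c\ge p-B$, and *inner* otherwise.

**A normal form.** We claim that every run has the same endpoints and weight as a run of the following form. A *skeleton* is a concatenation of boundedly many thin runs, with a computable bound independent of $p$. At their endpoints, called *junctions*, any number of thin cycles are inserted. At inner junctions, the inserted cycles are test-free and have depth and height at most $B$.

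Given a run, let $\mathit{low}(s)$ be the least counter value at which it visits the state $s$. Its *anchors* are the configurations $(s,\mathit{low}(s))$ and the visited configurations with counter value 0 or $p$. There are at most $3|Q|$ anchors.

Cut the run at the first visit to each anchor, and remove simple cycles from each piece until it is a simple path. This leaves a skeleton in which every anchor is a junction.

A removed cycle that contains a test passes through an anchor. A test-free one can be translated downwards until it first passes through some $(s,\mathit{low}(s))$, and it stays within $[0,p]$. So every removed cycle can be based at an anchor.

Represent each test-free cycle by a linear set of the fixed representation and a vector of coefficients. Call it *free* if all its configurations are inner. Suppose two free cycles have the same anchor and the same linear set, and both have a positive coefficient on the same period. Move one unit from the smaller coefficient to the larger, breaking ties arbitrarily.

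The new triples are realized by thin cycles that still fit in $[0,p]$, and the total weight is unchanged. The sum of all coefficients stays constant while the sum of their squares increases, so this process terminates.

At that point, all but boundedly many free cycles have only zero coefficients, and so have depth and height at most $B$. Put the exceptions into the skeleton.

Every non-free cycle passes through one of at most $2(B+1)|Q|$ outer configurations. For each outer configuration that occurs in this way, put one such cycle into the skeleton and make the configuration a junction. Base the remaining non-free cycles at these junctions. This proves the claim.

**Definability.** Skeletons, with their junctions and weights, are described by a Presburger formula. At an inner junction, the allowed cycles form a finite set that depends only on the state. The sums of their weights are thus Presburger-definable too.

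An outer junction has one of finitely many forms $(s,e)$ or $(s,p-e)$ with $e\le B$. For each form, the pairs $(p,w)$ such that a thin cycle of weight $w$ is based there form a semilinear set $Z$. We must define the finite sums of elements of the fibre $Z_p=\{w:(p,w)\in Z\}$.

Sums from a finite union split into sums from its parts. We may therefore assume
$$Z=(p_0,w_0)+\langle(p_1,w_1),\dots,(p_r,w_r)\rangle,\qquad p_1,\dots,p_r\ge0 .$$
Replacing periods by multiples and splitting $Z$ again, we may also assume that the nonzero numbers among $p_1,\dots,p_r$ all equal one number $\pi$.

For $k\ge1$, a vector $w$ is then a sum of $k$ elements of $Z_p$ if and only if $Z_p\ne\emptyset$ and there are $b_1,\dots,b_r\in\mathbb N$ with
$$w=kw_0+\sum_ib_iw_i,\qquad\sum_ib_ip_i=kp-kp_0 .$$
Necessity is clear. For sufficiency, distribute the occurrences of periods with $p_i=\pi$ into $k$ groups of size $(p-p_0)/\pi$. This size is a natural number because $Z_p\ne\emptyset$. Add the periods with $p_i=0$ to any one group.

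The only product of variables in this condition is $kp$, so it is definable. ∎

### A.4 Proof of Theorem 4

For integer $p$, the sets $\mathit{Priv}$ and $\mathit{Pub}$ are unions of points $\{k\}$ and intervals $(k,k+1)$. Indeed, consider an increasing bijection of $\mathbb R$ that fixes the integers and commutes with adding 1. Applying it to the timestamps of a run gives another run.

We show that the relations $k\in\mathit{Priv}$ and $(k,k+1)\subseteq\mathit{Priv}$ are definable, and likewise for $\mathit{Pub}$. Each form of opacity is then a formula in $p$ alone, and Theorem 2 concludes.

For a fixed $p$, these sets of $k$ are effectively ultimately periodic, by the region construction [AD94]. We may therefore ignore finitely many values of $p$.

**From clocks to ticks.** A *tick* occurs whenever the global time reaches a positive integer. Let $X$ and $Y$ be the numbers of ticks since the last resets of the parametric clocks $x$ and $y$.

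As in the region construction, store the following in a finite control:

- the location, and whether $\ell_{priv}$ was visited;
- the order of the fractional parts of all clocks and of the global time, and which of them are zero;
- the integer parts of the non-parametric clocks, capped above the largest constant.

The integer part of $x$ is $X-1$ if its fractional part exceeds that of the global time, and $X$ otherwise. The same holds for $y$.

We obtain a finite automaton, independent of $p$. Its operations are ticks, resets of $X$ or $Y$, and comparisons of $X$ or $Y$ with terms $\alpha p+\beta$. Over discrete time, the same construction works without fractional parts. It remains to define the possible numbers of ticks on runs to given control states.

**From ticks to timers.** Comparisons with terms that are negative for large $p$ are trivial. After shifting $p$ by a constant, all other terms have $\alpha,\beta\ge0$. We may assume that $p$ exceeds every $\beta$.

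Write $X=X_1p+X_0$ with $0\le X_0<p$, and similarly for $Y$. Capped values of $X_0,X_1,Y_0,Y_1$ decide all comparisons. The control can maintain these capped values if it knows when $X_0$ or $Y_0$ reaches $p$.

So regard $X_0$ and $Y_0$ as *timers*, increased by each tick. Two kinds of *events* set a timer to 0. An *expiry* requires its value to be $p$, and a *restart* requires its value to be less than $p$.

Immediately after each tick, and only then, the control guesses which timers expire. Every accepting run ends by restarting both timers. A missed expiry blocks all later events on that timer, so all guesses in an accepting run are correct.

**From timers to one counter.** Just after an event, its timer is 0. Call this timer *young*, and let $c\in[0,p]$ be the value of the other, *old* timer. Initially $c=0$ and either timer may be called young.

Suppose the next event occurs $g$ ticks later. For given control states at both ends, the values of $g$ allowed by the control form a computable ultimately periodic set $E$. The timers impose the following conditions.

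| Next event | Condition | New value of $c$ |
|---|---|---|
| restart of the young timer | $g<p$ and $c+g\le p$ | $c+g$ |
| expiry of the young timer | $c=0$ and $g=p$ | $c+g$ |
| restart of the old timer | $c+g<p$ | $g$ |
| expiry of the old timer | $c+g=p$ | $g$ |

In the last two cases the timers exchange roles.

A bounded counter automaton can perform three auxiliary operations.

- It can replace $c$ by $p-c$. To do so it flips a control bit that exchanges increments with decrements and exchanges the two tests.
- It can compare $c$ or $p-c$ with a constant, by walking that many steps, testing if needed, and walking back.
- It can test $c\in E$. For this, fix the residue of $p$ modulo a common period of all the sets $E$, and keep the residue of $c$ in the control. We build one automaton for each residue of $p$.

For an event on the young timer, increment the counter $g$ times, checking $g\in E$ in the control. The condition $g<p$ means that $c\ge1$ before or $c\le p-1$ afterwards. The condition for expiry means that $c=0$ before and $c=p$ afterwards.

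For an event on the old timer, increment the counter $e$ times, with $e\ge1$ for a restart and $e=0$ for an expiry. Then replace the counter by its distance to $p$. Its value is now $g=p-c-e$, and we test that it lies in $E$.

Finally, the total number of ticks is the sum of the values of $X_0$ at its own events. If $X_0$ is young at such an event, its value is $g$, and we give each increment weight $(0,1)$. If it is old, its value is $p-e$. We then give each increment weight $(0,-1)$ and the replacement weight $(1,0)$. All other steps have weight zero.

A run of weight $(w_1,w_2)$ thus represents exactly $pw_1+w_2$ ticks. By Lemma 1, the possible numbers of ticks are definable. ∎
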